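\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\lie}{\mathcal{L}ie}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}

\title[Kirillov's algebra and weighted partitions]{On Kirillov's algebra and the poset of weighted partitions}
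\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polarizing Arnold's relations for the braid arrangement produces a quadratic algebra $K(n)$, which lies over Feigin's double Orlik--Solomon algebra. We prove Kirillov's conjecture that $K(n)$ has dimension $2^n(n+1)^{n-2}$. More precisely, we identify $K(n)$ with the algebra of double logarithmic forms on the braid arrangement complement, we give a monomial basis valid over the integers, and we factor the bigraded Hilbert series. The factorization comes from the poset of weighted partitions, whose Whitney numbers and M\"obius invariants are shown to be, up to sign, the $K$-theoretic and the ordinary logarithmic Chern numbers of the moduli space of stable rational curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $OS(n)$ be the exterior algebra on generators $x_{ij}=x_{ji}$, for distinct $i,j\in[n]$, modulo the relations
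\begin{equation}\label{eq:arnold}
x_{ij}x_{jl}+x_{jl}x_{li}+x_{li}x_{ij}=0 .
\end{equation}
Arnold \cite{Arnold} proved that $x_{ij}\mapsto d\log(z_i-z_j)$ identifies $OS(n)$ with the algebra generated by these forms, and that its Hilbert series is $\prod_{j=1}^{n-1}(1+jq)$. By a theorem of Orlik and Solomon \cite{OS}, the same space is the Whitney homology of the partition lattice $\Pi_n$. Its top component is, up to duality and a sign twist, the multilinear component $\lie(n)$ of the free Lie algebra.

Much of this picture survives when the Lie bracket is replaced by two compatible brackets. The role of $\Pi_n$ is then played by the poset of weighted partitions $\Pi_n^w$ of Dotsenko and Khoroshkin \cite{DK}. Gonz\'alez D'Le\'on and Wachs \cite{GW} proved that its maximal intervals are EL-shellable and identified their cohomology explicitly with the components of the doubly bracketed space $\lie_2(n)$, which has dimension $n^{n-1}$ \cite{DK,Liu}. They also showed that the Whitney cohomology of $\Pi_n^w$ has dimension $(n+1)^{n-1}$. When weights are recorded, the Whitney numbers have the generating polynomial
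\begin{equation}\label{eq:W}
W_n(a,b)=\prod_{i=1}^{n-1}\bigl(1+ia+(n-i)b\bigr).
\end{equation}

To double $OS(n)$ in the same spirit, take two families of exterior generators $x_{ij}$, $y_{ij}$ and require every linear combination $\lambda x_{ij}+\mu y_{ij}$ to satisfy \eqref{eq:arnold}. We call the result \emph{Kirillov's algebra} and denote it by $K(n)$. Its quotient by the further relations $x_{ij}y_{ij}=0$ is Feigin's double Orlik--Solomon algebra $OS_2(n)$, which Bershtein, Dotsenko and Khoroshkin \cite{BDK} proved to have dimension $(n+1)^{n-1}$. Their paper leaves two matters open. The first is that no relationship between the double algebras and hyperplane arrangements was known, so that Arnold's theorem had no analog. The second is Kirillov's conjecture \cite[Remark 1]{BDK} that
\begin{equation}\label{eq:kirillov}
\dim K(n)=2^n(n+1)^{n-2}.
\end{equation}

In this paper we settle both. We prove that over every field the assignment
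\begin{equation}\label{eq:rho}
x_{ij}\mapsto\frac{\xi_i-\xi_j}{z_i-z_j},\qquad
y_{ij}\mapsto\frac{\zeta_i-\zeta_j}{z_i-z_j},
\end{equation}
where $\xi_i$ and $\zeta_i$ are two anticommuting copies of $dz_i$, is an isomorphism from $K(n)$ onto the algebra of all double logarithmic forms (Theorem~\ref{thm:iso}). We deduce that the integral form of $K(n)$ is a free abelian group with an explicit basis of bicolored graphs, and that
\begin{equation}\label{eq:hilb}
\Hilb(K(n);q,t)=(1+q)(1+t)\prod_{j=2}^{n-1}\bigl(1+jq+(n+1-j)t+nqt\bigr)
\end{equation}
for $n\ge2$ (Theorem~\ref{thm:main}). Setting $t=0$ recovers Arnold's formula, and setting $q=t=1$ gives \eqref{eq:kirillov}.

The source of \eqref{eq:hilb} is the identity
\begin{equation}\label{eq:transform}
\Hilb(K(n+1);q,t)=(1+q)^n(1+t)^n\,W_n\Bigl(\frac q{1+q},\frac t{1+t}\Bigr).
\end{equation}
We obtain it by showing that the Whitney numbers of weighted partition posets, with any number of colors, are Euler characteristics on the moduli space $\Mbar_{0,n+2}$. In top degree this says that the M\"obius invariants computed in \cite{GW,GD} are Chern numbers of its logarithmic cotangent bundle.

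The main difficulty is to show that there are no relations beyond the quadratic ones. We express the minimal relations as sheaf cohomology on $\Mbar_{0,n+1}$. The dimension of this variety bounds their degrees by $n-1$, while a relation that does not come from fewer points has degree at least $n-1$. In the one remaining degree, Serre duality reduces the question to a lemma on bicolored cycles.

Section~\ref{sec:basic} collects what we need about $K(n)$, weighted partitions and logarithmic forms. In Section~\ref{sec:bases} we construct a basis for the double logarithmic forms, and in Section~\ref{sec:connection} we count it by means of weighted partitions. The relations are determined in Section~\ref{sec:presentation}, where the main theorems are proved. Section~\ref{sec:related} discusses related work, and an appendix reviews divided powers.

\section{Basic properties}\label{sec:basic}

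Throughout, $\kk$ is an arbitrary field.

\subsection{Kirillov's algebra}

Let $\Lambda(n)$ be the exterior algebra over $\kk$ on the generators $x_{ij}=x_{ji}$ and $y_{ij}=y_{ji}$, of bidegrees $(1,0)$ and $(0,1)$ respectively. Then $K(n)=\Lambda(n)/J(n)$, where $J(n)$ is generated by the elements
\begin{gather*}
x_{ij}x_{jl}+x_{jl}x_{li}+x_{li}x_{ij},\qquad
y_{ij}y_{jl}+y_{jl}y_{li}+y_{li}y_{ij},\\
x_{ij}y_{jl}+x_{jl}y_{li}+x_{li}y_{ij}+y_{ij}x_{jl}+y_{jl}x_{li}+y_{li}x_{ij},
\end{gather*}
for distinct $i,j,l$. The same presentation over $\ZZ$ defines $K_\ZZ(n)$. We picture a monomial as a multigraph on $[n]$, with a red edge for each factor $x_{ij}$ and a blue edge for each factor $y_{ij}$.

Formula \eqref{eq:rho} defines a homomorphism
\[
\rho:\Lambda(n)\to\kk(z_1,\dots,z_n)\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_n,\zeta_1,\dots,\zeta_n).
\]
Let $I(n)$ be its kernel. The elements $\rho(x_{ij})$ satisfy \eqref{eq:arnold}: the three numerators are equal, and the reciprocals of the three denominators sum to zero. Replacing $\xi$ by $\lambda\xi+\mu\zeta$, with $\lambda,\mu$ indeterminates, we see that
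\begin{equation}\label{eq:JI}
J(n)\subseteq I(n).
\end{equation}

\begin{lemma}\label{lem:low}
Suppose that $I(m)=J(m)$ for all $m<n$. Then every element of $I(n)$ of degree at most $n-2$ lies in $J(n)$.
\end{lemma}

\begin{proof}
For $\tau\in\Pi_n$, let $\epsilon_\tau$ be the algebra endomorphism of $\Lambda(n)$ that kills the generators joining different blocks of $\tau$ and fixes the others. We claim that $\epsilon_\tau$ preserves $I(n)$. Take indeterminates $s$ and $c_B$, for $B\in\tau$, and substitute $z_i+c_B/s$ for $z_i$ whenever $i\in B$. The image of a generator inside a block is unchanged. The image of any other generator becomes regular at $s=0$ and vanishes there. Setting $s=0$ thus turns $\rho(f)$ into $\rho(\epsilon_\tau f)$, which proves the claim.

Let $\Lambda_\tau$ be the span of the monomials whose connected components are the blocks of $\tau$. The map $\epsilon_\tau$ is the projection onto $\bigoplus_{\tau'\le\tau}\Lambda_{\tau'}$. By M\"obius inversion, the projection onto $\Lambda_\tau$ is a linear combination of the maps $\epsilon_{\tau'}$. Hence $I(n)=\bigoplus_\tau (I(n)\cap\Lambda_\tau)$.

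A multigraph on $[n]$ with at most $n-2$ edges is disconnected, so it suffices to show that $I(n)\cap\Lambda_\tau\subseteq J(n)$ when $\tau$ has at least two blocks. We have $\Lambda_\tau\subseteq\bigotimes_{B\in\tau}\Lambda(B)$. Different blocks involve disjoint sets of variables, so the kernel of $\rho$ on this tensor product is generated by the kernels $I(B)$ on the factors. By hypothesis $I(B)=J(B)$.
\end{proof}

\subsection{Weighted partitions and their Whitney numbers}

Fix $r\ge1$. Following \cite{GD}, let $\Pi_n^r$ be the set of partitions of $[n]$ in which each block $B$ carries a weight in $\NN^r$ whose entries sum to $|B|-1$. We put $\alpha\le\beta$ if $\alpha$ refines $\beta$ and the weight of each block of $\beta$ is, entry by entry, at least the sum of the weights of the blocks of $\alpha$ inside it. Thus $\Pi_n^1=\Pi_n$ and $\Pi_n^2=\Pi_n^w$. The maximal elements are the one-block partitions $[n]^\nu$. Write $|\alpha|$ for the number of blocks of $\alpha$ and $\wt(\alpha)$ for the sum of their weights, and set
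\[
W_n(s_1,\dots,s_r)=\sum_{\alpha\in\Pi_n^r}(-1)^{n-|\alpha|}\mu(\hat0,\alpha)\,s^{\wt(\alpha)} .
\]
The next result is known \cite{GW,GD,GS}. We include its short proof. Here $h_m$ denotes the complete homogeneous symmetric polynomial.

\begin{proposition}\label{prop:whitney}
Let $G(T)$ be the compositional inverse of
\[
U(T)=\sum_{m\ge0}(-1)^mh_m(s_1,\dots,s_r)\frac{T^{m+1}}{(m+1)!}.
\]
Then $1+\sum_{n\ge1}W_n\,T^n/n!=e^{G(T)}$. For $r=2$, the polynomial $W_n$ is given by \eqref{eq:W}.
\end{proposition}

\begin{proof}
Let $g_n=(-1)^{n-1}\sum_\nu\mu(\hat0,[n]^\nu)s^\nu$. An interval $[\hat0,\alpha]$ is the product of the corresponding intervals for the blocks of $\alpha$, and $\alpha\le[n]^\nu$ exactly when $\nu-\wt(\alpha)\in\NN^r$. Multiplying the defining recursion for $\mu(\hat0,[n]^\nu)$ by $(-1)^{n-1}s^\nu$ and summing over $\nu$ therefore gives
\[
\sum_{\tau\in\Pi_n}(-1)^{|\tau|-1}h_{|\tau|-1}\prod_{B\in\tau}g_{|B|}=\delta_{n,1}.
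\]
By the compositional formula, $\sum_n g_nT^n/n!=G(T)$. The first assertion now follows from the exponential formula.

For $(s_1,s_2)=(a,b)$ we have $U=(e^{-aT}-e^{-bT})/(b-a)$. Lagrange inversion gives $W_n=(n-1)!\,\Res\,e^TU^{-n}\,dT$. Substituting $w=e^{(b-a)T}-1$ and writing $c=(1+nb)/(b-a)$, we obtain
\[
W_n=(n-1)!\,(b-a)^{n-1}\Res\frac{(1+w)^{c-1}}{w^n}\,dw=\prod_{i=1}^{n-1}(b-a)(c-i),
\]
which is \eqref{eq:W}.
\end{proof}

\subsection{Logarithmic forms}

For $n\ge2$, let $X_n=\Mbar_{0,n+1}$ be the moduli space over $\kk$ of stable rational curves with marked points $1,\dots,n,\infty$. It is a smooth projective variety of dimension $n-2$. Its interior is the space of $n$-tuples of distinct points $(z_1,\dots,z_n)$ of the affine line, modulo affine transformations. We view functions and forms on $X_n$ as invariant functions and forms in the $z_i$. Let $\Omega_n$ be the bundle of $1$-forms with logarithmic poles along the boundary. We use the following standard facts \cite{Knudsen,Kapranov,KT}.

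\begin{enumerate}
\item[(M1)] The map $\pi:X_{n+1}\to X_n$ that forgets $n+1$ is the universal curve, with sections $p_1,\dots,p_n,p_\infty$. If $L_{n+1}=\omega_\pi(p_1+\dots+p_n+p_\infty)$, then there is an exact sequence
\[
0\to\pi^*\Omega_n\to\Omega_{n+1}\to L_{n+1}\to0 .
\]
The bundle $L_{n+1}$ has positive degree on every component of every fiber, and the residue trivializes it along each section.
\item[(M2)] For $n\ge3$, let $\varphi:X_{n+1}\to X_n$ forget $n$ and rename $n+1$ as $n$. Then $\varphi\circ p_n$ is the identity and $L_{n+1}(-p_n)=\varphi^*L_n$. For $b\ge0$, the sheaf $\pi_*\varphi^*L_n^b$ is the pullback to $X_n$ of the direct image of $L_n^b$ on $X_{n-1}$.
\item[(M3)] Sending a configuration to its class in $\PP(\kk^n/\kk(1,\dots,1))$ extends to a birational morphism $X_n\to\PP^{n-2}$. The differences $z_i-z_j$ are sections of the pullback $\OO(1)$ of the hyperplane bundle.
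\end{enumerate}

Pullbacks along the maps $\pi$ are omitted from the notation. We record a local section $f\,dz_j$ of $L_j$ by the rational function $f$. For $i<j$ put $e_{ij}=1/(z_j-z_i)$, and let $L_2$ be the trivial line bundle spanned by $e_{12}$. For $\mathbf a=(a_2,\dots,a_n)\in\NN^{n-1}$, sections of $L^{\mathbf a}=L_2^{a_2}\otimes\dots\otimes L_n^{a_n}$ are then rational functions of $z_1,\dots,z_n$.

Let $\omega_{ij}=d\log(z_i-z_j)$ and $E_n=\OO\,\omega_{12}\oplus\Omega_n$. The form $\omega_{ij}-\omega_{12}$ is the logarithmic derivative of a unit on the interior of $X_n$, so every $\omega_{ij}$ is a global section of $E_n$. By (M1) there is a flag of subbundles
\begin{equation}\label{eq:flag}
0=E_1\subset E_2\subset\dots\subset E_n,\qquad E_j/E_{j-1}=L_j .
\end{equation}
The map $E_j\to L_j$ takes the coefficient of $dz_j$, and so sends $\omega_{ij}$ to $e_{ij}$.

\begin{definition}
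Let $\EE=E_n\oplus E_n$. The algebra of \emph{double logarithmic forms} is
\[
A(n)=H^0\bigl(X_n,\textstyle\bigwedge\EE\bigr)=\displaystyle\bigoplus_{p,p'}H^0\bigl(X_n,\textstyle\bigwedge^pE_n\otimes\bigwedge^{p'}E_n\bigr).
\]
\end{definition}

Write $\xi_i$ and $\zeta_i$ for $dz_i$ in the first and second copy of $E_n$. Then $A(n)$ is a subalgebra of the target of $\rho$, and it contains the image of $\rho$.

\section{Combinatorial bases}\label{sec:bases}

\subsection{Forgetting a point}

Recall that on a nodal curve of arithmetic genus zero, a line bundle with nonnegative degree on each component is globally generated and has no first cohomology.

\begin{lemma}\label{lem:push}
Let $n\ge2$ and $b\ge0$. Then $R^1\pi_*L_{n+1}^b=0$, and $\pi_*L_{n+1}^b$ has a filtration by subbundles with the following description.
\begin{enumerate}
\item The bottom term is the trivial line bundle spanned by $e_{1,n+1}^b$.
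\item The other terms are $F_{i,m}$, for $2\le i\le n$ and $0\le m<b$. Here $F_{i,m}$ consists of the sections that, as functions of $z_{n+1}$, have no pole at $z_{i+1},\dots,z_n$ and a pole of order at most $b-m$ at $z_i$.
\item The map $f\mapsto\bigl((z_{n+1}-z_i)^{b-m}f\bigr)\big|_{z_{n+1}=z_i}$ identifies the quotient of $F_{i,m}$ by the preceding term with $L_i^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=2$, the bundle $L_3$ has degree one on $X_3\cong\PP^1$. The functions $e_{13}^me_{23}^{b-m}$, $0\le m\le b$, form a basis for the sections of $L_3^b$, and the assertions can be read off from this basis.

Let $n\ge3$ and $0\le m\le b$. By (M2), the bundle $N_m=L_{n+1}^b(-mp_n)$ equals $L_{n+1}^{b-m}\otimes\varphi^*L_n^m$. It has nonnegative degree on each component of each fiber, so $R^1\pi_*N_m=0$. Its restriction to $p_n$ is $L_n^m$, by the residue on the first factor and the identity $\varphi\circ p_n=\mathrm{id}$ on the second. We obtain exact sequences
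\[
0\to\pi_*N_{m+1}\to\pi_*N_m\to L_n^m\to0\qquad(0\le m<b),
\]
in which $\pi_*N_m=F_{n,m}$ and the surjection is the map in (3). By (M2), $\pi_*N_b$ is the pullback of the direct image of $L_n^b$, with $z_n$ renamed as $z_{n+1}$. Induction supplies the rest of the filtration.
\end{proof}

The case $b=1$ shows that the sections $e_{ij}$, $i<j$, generate $L_j$. By \eqref{eq:flag}, the sections $\omega_{ij}$ generate $E_n$.

\subsection{The standard basis for $H^0(X_n,L^{\mathbf a})$}

All multigraphs are loopless. A \emph{lower edge} at a vertex $j$ is an edge joining $j$ to a smaller vertex, which we call a \emph{lower neighbor} of $j$. A multigraph $\Gamma$ on $[n]$ has \emph{type} $\mathbf a$ if there are $a_j$ lower edges at $j$ for each $j$. In that case the product $e_\Gamma$ of the functions $e_{ij}$ over the edges of $\Gamma$ is a section of $L^{\mathbf a}$.

\begin{definition}
The multigraph on $[1]$ is \emph{standard}. For a multigraph $\Gamma$ on $[n+1]$ we distinguish two cases.
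\begin{itemize}
\item If $n+1$ is isolated, let $\Gamma'$ be obtained by deleting it. Then $\Gamma$ is standard if $\Gamma'$ is.
\item Otherwise let $i$ be the largest neighbor of $n+1$, and let $\Gamma'$ be obtained by merging $n+1$ into $i$ and deleting loops. Then $\Gamma$ is standard if $\Gamma'$ is standard and, in $\Gamma$, every neighbor of $n+1$ other than $i$ is less than or equal to every lower neighbor of $i$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:line}
For every $\mathbf a\in\NN^{n-1}$, the bundle $L^{\mathbf a}$ on $X_n$ has no higher cohomology. The functions $e_\Gamma$, with $\Gamma$ standard of type $\mathbf a$, form a basis for $H^0(X_n,L^{\mathbf a})$.
\end{proposition}

\begin{proof}
This is clear for $n=2$. Assume it for $n$, and consider the type $(\mathbf a,b)$ on $[n+1]$. By Lemma~\ref{lem:push} and the projection formula, the cohomology in question is that of $L^{\mathbf a}\otimes\pi_*L_{n+1}^b$ on $X_n$. This bundle has a filtration with quotients $L^{\mathbf a}$ and $L^{\mathbf a}\otimes L_i^m$. None of the quotients has higher cohomology. Hence the bundle has none, and lifts of bases for the sections of the quotients form a basis for its sections.

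The standard $\Gamma$ in which $n+1$ has no neighbor other than $1$ give a basis for the bottom term. Now consider the standard $\Gamma$ in which the largest neighbor of $n+1$ is $i\ge2$ and the edge $\{i,n+1\}$ has multiplicity $b-m$. The map $\Gamma\mapsto\Gamma'$ is a bijection from these to the standard multigraphs on $[n]$ whose type is $\mathbf a$ with $a_i$ increased by $m$. Its inverse transfers from $i$ to $n+1$ the $m$ lower edges with the smallest endpoints, and adds $b-m$ copies of $\{i,n+1\}$. The function $e_\Gamma$ is a section of $L^{\mathbf a}\otimes F_{i,m}$, and by Lemma~\ref{lem:push}(3) its image in the quotient is $e_{\Gamma'}$. So these functions lift a basis, as required.
\end{proof}

\subsection{A bicolored basis for $A(n)$}

A \emph{standard bicolored graph} is a standard multigraph with at most two lower edges at each vertex, colored as follows. If a vertex has one lower edge, that edge may be red or blue. If it has two, going to $i\le i'$, then the edge to $i$ is blue and the edge to $i'$ is red. Such a graph determines a monomial of $\Lambda(n)$ up to sign, which we call a \emph{standard monomial}.

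\begin{theorem}\label{thm:basis}
The bundle $\bigwedge\EE$ has no higher cohomology, and the images under $\rho$ of the standard monomials form a basis for $A(n)$. In particular, $A(n)\cong\Lambda(n)/I(n)$.
\end{theorem}

\begin{proof}
The flag \eqref{eq:flag} induces a filtration of $\bigwedge E_n\otimes\bigwedge E_n$ with one quotient
\[
\bigotimes_{j\in S}L_j\otimes\bigotimes_{j\in S'}L_j
\]
for each pair $S,S'\subseteq\{2,\dots,n\}$. Take a monomial whose edges consist of one red lower edge at each $j\in S$ and one blue lower edge at each $j\in S'$. Its image lies in the term indexed by $(S,S')$ and maps to $\pm e_\Gamma$ in the quotient, where $\Gamma$ is the underlying multigraph. For fixed $(S,S')$, each standard $\Gamma$ of the corresponding type underlies exactly one standard bicolored graph of this kind. Now apply Proposition~\ref{prop:line}.
\end{proof}

For example, every multigraph on $[3]$ is standard, and there are $4\cdot8=32$ standard bicolored graphs on $[3]$. There are $13$ ways to attach colored lower edges at the vertex $4$. Twelve of them are always allowed. The one with neighbors $2$ and $3$ is allowed for the $16$ graphs that avoid the edge $\{1,3\}$. Hence $\dim A(4)=12\cdot32+16=400$.

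\section{Connection with the poset of weighted partitions}\label{sec:connection}

\subsection{Whitney numbers as Euler characteristics}

In the Grothendieck ring of vector bundles on $X_{n+1}=\Mbar_{0,n+2}$, let $\eta_j=[L_j]-1$. These classes are nilpotent, and $\eta_2=0$. Let $\gamma^i$ be the $i$th elementary symmetric polynomial in $\eta_2,\dots,\eta_{n+1}$. By (M1), this is the $i$th $K$-theoretic Chern class of $\Omega_{n+1}$, that is, Grothendieck's $i$th $\gamma$-operation applied to $[\Omega_{n+1}]-(n-1)$.

\begin{theorem}\label{thm:whitney}
For all $n\ge1$ and $\nu\in\NN^r$,
\[
\chi\bigl(\Mbar_{0,n+2},\gamma^{\nu_1}\cdots\gamma^{\nu_r}\bigr)
=(-1)^{\nu_1+\dots+\nu_r}\sum_{\substack{\alpha\in\Pi_n^r\\ \wt(\alpha)=\nu}}\mu(\hat0,\alpha).
\]
\end{theorem}

\begin{proof}
For a power series $g(\theta)$, let $g^\flat(\theta)=(g(\theta)-g(0))/\theta$. Pushing forward along $\pi:X_{n+2}\to X_{n+1}$ gives
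\begin{equation}\label{eq:push}
R\pi_*\,g(\eta_{n+2})=g(0)+\sum_{i=2}^{n+1}g^\flat(\eta_i).
\end{equation}
For $g=(1+\theta)^b$ this is Lemma~\ref{lem:push}, and the general case follows by linearity and nilpotence.

We extend scalars to $\QQ[b_0^{\pm1},b_1,b_2,\dots]$, and let $\delta$ be the derivation of this ring with $\delta b_m=b_{m+1}$. Put $B(\theta)=\sum_mb_m\theta^m$ and $\Phi=1/B$. Define $Q_0=1$ and
\[
Q_n=\chi\Bigl(X_{n+1},\prod_{j=2}^{n+1}\Phi(\eta_j)\Bigr)\qquad(n\ge1).
\]
Since $\delta B=B^\flat$, we have $\Phi^\flat=-B^\flat/(b_0B)=\delta\Phi/(b_0\Phi)$. So \eqref{eq:push}, the projection formula and the Leibniz rule yield
\begin{equation}\label{eq:rec}
b_0Q_{n+1}=Q_n+\delta Q_n .
\end{equation}
This also holds for $n=0$, because $Q_1=1/b_0$.

Now let $U(T)=\sum_mb_mT^{m+1}/(m+1)!$, with compositional inverse $G$. We have $\delta U=U'-b_0$. Applying $\delta$ to $U(G)=T$ and using $U'(G)G'=1$, we find $\delta G=b_0G'-1$. Therefore
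\[
b_0(e^G)'=e^G+\delta(e^G).
\]
Comparison with \eqref{eq:rec} shows that $\sum_nQ_nT^n/n!=e^G$.

Finally, specialize $b_m=(-1)^mh_m(s_1,\dots,s_r)$, so that $\Phi(\theta)=\prod_{c=1}^r(1+s_c\theta)$. By Proposition~\ref{prop:whitney},
\begin{equation}\label{eq:chiW}
\chi\Bigl(X_{n+1},\prod_{c=1}^r\prod_{j=2}^{n+1}(1+s_c\eta_j)\Bigr)=W_n(s_1,\dots,s_r).
\end{equation}
Take the coefficient of $s^\nu$, noting that the entries of $\wt(\alpha)$ sum to $n-|\alpha|$.
\end{proof}

\subsection{Chern numbers}

The variety $X_{n+1}$ has dimension $n-1$. By Riemann--Roch, the Euler characteristic of a product of $n-1$ classes $\eta_j$ is the intersection number of the corresponding classes $c_1(L_j)$. Theorem~\ref{thm:whitney} thus has the following consequence.

\begin{corollary}\label{cor:chern}
Let $c_i$ be the Chern classes of the logarithmic cotangent bundle of $\Mbar_{0,n+2}$. If $\nu_1+\dots+\nu_r=n-1$, then
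\[
\int_{\Mbar_{0,n+2}}c_{\nu_1}\cdots c_{\nu_r}=(-1)^{n-1}\mu_{\Pi_n^r}(\hat0,[n]^\nu).
\]
\end{corollary}

In view of \cite{GW}, the Chern number $c_ic_{n-1-i}$ equals $\dim\lie_2(n,i)$, and it counts the rooted trees on $[n]$ with $i$ descents. For instance, $c_2=2$ and $c_1^2=5$ on $\Mbar_{0,5}$.

\subsection{The Hilbert series}

\begin{proposition}\label{prop:hilb}
For $n\ge2$, the bigraded Hilbert series of $A(n)$ is the right hand side of \eqref{eq:hilb}.
\end{proposition}

\begin{proof}
By the vanishing in Theorem~\ref{thm:basis} and by \eqref{eq:flag}, the series equals
\[
\chi\Bigl(X_n,\prod_{j=2}^n(1+q[L_j])(1+t[L_j])\Bigr).
\]
We have $1+q[L_j]=(1+q)\bigl(1+\frac q{1+q}\eta_j\bigr)$, and similarly for $t$. By \eqref{eq:chiW}, the series is
\[
(1+q)^{n-1}(1+t)^{n-1}\,W_{n-1}\Bigl(\frac q{1+q},\frac t{1+t}\Bigr).
\]
By \eqref{eq:W}, this is $(1+q)(1+t)$ times the product over $1\le i\le n-2$ of
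\begin{multline*}
(1+q)(1+t)+iq(1+t)+(n-1-i)t(1+q)\\
=1+(i+1)q+(n-i)t+nqt .
\end{multline*}
Now put $j=i+1$.
\end{proof}

\section{A presentation of the algebra of double logarithmic forms}\label{sec:presentation}

In this section we prove that $I(n)=J(n)$. Divided powers, denoted $D^d$, are reviewed in Appendix~\ref{app}.

\subsection{Relations as cohomology}

Let $V$ be the span of the generators of $\Lambda(n)$, and let $\mathfrak m$ be the ideal they generate. Since the $\omega_{ij}$ generate $E_n$, there is an exact sequence of vector bundles
\[
0\to\MM\to V\otimes\OO\to\EE\to0
\]
on $X_n$. The rank of $\MM$ is $2\binom n2-2(n-1)=2\binom{n-1}2$.

\begin{proposition}\label{prop:tor}
For $d\ge1$, the degree $d$ component of $I(n)/\mathfrak mI(n)$ is isomorphic to $H^{d-1}(X_n,D^d\MM)$. In particular, $I(n)$ is generated in degrees at most $n-1$.
\end{proposition}

\begin{proof}
By \eqref{eq:resolution} there is an exact sequence
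\begin{multline*}
0\to D^d\MM\to\OO\otimes D^dV\to\EE\otimes D^{d-1}V\to\cdots\\
\to\textstyle\bigwedge^{d-1}\EE\otimes V\to\bigwedge^d\EE\to0 .
\end{multline*}
By Theorem~\ref{thm:basis}, no term after $D^d\MM$ has higher cohomology. So the cohomology of $D^d\MM$ is computed by the complex of global sections, whose term in position $p$ is $A(n)_p\otimes D^{d-p}V$. This is the degree $d$ part of the complex obtained by tensoring $A(n)$ with the Cartan resolution of $\kk$ over $\Lambda(n)$. Hence
\[
H^p(X_n,D^d\MM)\cong\Tor^{\Lambda(n)}_{d-p}(A(n),\kk)_d .
\]
Since $A(n)\cong\Lambda(n)/I(n)$, we have $\Tor_1^{\Lambda(n)}(A(n),\kk)\cong I(n)/\mathfrak mI(n)$. This gives the first assertion, and the second follows from $\dim X_n=n-2$.
\end{proof}

\subsection{A vanishing theorem}

\begin{theorem}\label{thm:vanish}
If $n\ge4$, then $H^{n-2}(X_n,D^{n-1}\MM)=0$.
\end{theorem}

The proof needs some preparation. For distinct $i,j,l\in[n]$, put
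\begin{align*}
u_{ijl}&=(z_i-z_j)x_{ij}+(z_j-z_l)x_{jl}+(z_l-z_i)x_{li},\\
v_{ijl}&=(z_i-z_j)y_{ij}+(z_j-z_l)y_{jl}+(z_l-z_i)y_{li}.
\end{align*}
By (M3) these are sections of $V\otimes\OO(1)$. By \eqref{eq:rho} they map to zero in $\EE(1)$, so they are sections of $\MM(1)$. Let $C_{ijl}$ be the span of $u_{ijl}$ and $v_{ijl}$, and let $C$ be the sum of all the $C_{ijl}$.

For distinct $i,j\in[n-1]$, abbreviate $u_{ij}=u_{nij}$ and $v_{ij}=v_{nij}$. Then $u_{ji}=-u_{ij}$, $v_{ji}=-v_{ij}$, and
\begin{equation}\label{eq:triangle}
u_{ijl}=u_{ij}+u_{jl}+u_{li},\qquad v_{ijl}=v_{ij}+v_{jl}+v_{li}
\end{equation}
for distinct $i,j,l\in[n-1]$. The $2\binom{n-1}2$ sections $u_{ij},v_{ij}$ with $i<j<n$ are linearly independent at each interior point of $X_n$, since $x_{ij}$ occurs only in $u_{ij}$ and $y_{ij}$ only in $v_{ij}$. They therefore form a basis for $C$, and the map $C\otimes\OO\to\MM(1)$ is an isomorphism over the interior.

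\begin{lemma}\label{lem:cycle}
Let $\mathfrak a$ be the ideal of the divided power algebra $D(C)$ generated by the spaces $D^e(C_{ijl})$, for all $e\ge2$ and all distinct $i,j,l\in[n]$. Then $D^{n-1}(C)\subseteq\mathfrak a$.
\end{lemma}

\begin{proof}
We work in the commutative ring $D(C)/\mathfrak a$. The algebra $D(C)$ is the tensor product of the algebras $D(C_{nij})$, $i<j<n$. So the quotient is spanned by products of the elements $u_{ij}$ and $v_{ij}$, which we view as red and blue edges on $[n-1]$. A product containing two edges with the same endpoints is zero. Expanding $u_{ijl}^{(2)}$, $v_{ijl}^{(2)}$ and $u_{ijl}v_{ijl}$ by \eqref{eq:triangle}, we obtain
\begin{gather*}
u_{ij}u_{jl}+u_{jl}u_{li}+u_{li}u_{ij}=0,\qquad
v_{ij}v_{jl}+v_{jl}v_{li}+v_{li}v_{ij}=0,\\
u_{ij}v_{jl}+v_{ij}u_{jl}+(u_{ij}+u_{jl})v_{li}+(v_{ij}+v_{jl})u_{li}=0 .
\end{gather*}

A multigraph with $n-1$ edges on $n-1$ vertices contains a cycle. It is therefore enough to show that the product of the edges of a bicolored cycle is zero. We use induction on its length $\ell$, the case $\ell=2$ having been noted.

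Let $\ell\ge3$, and let $\{i,j\}$ and $\{j,l\}$ be consecutive edges. Multiply the three relations by the other $\ell-2$ edges. Each term that involves the new edge $\{l,i\}$ contains a cycle of length $\ell-1$, and so vanishes. Thus the product is zero if the two consecutive edges have the same color, and otherwise it changes sign when their colors are exchanged. Only cycles whose colors alternate remain. In such a cycle, exchanging the colors of two consecutive edges creates two consecutive edges of the same color, so its product is zero as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $\omega_X$ be the canonical bundle of $X_n$. By Serre duality, we must show that every homomorphism $\psi:D^{n-1}\MM\to\omega_X$ is zero. Twisting $\psi$ by $\OO(n-1)$ and composing with the map induced by $C\otimes\OO\to\MM(1)$ gives a linear map
\[
\psi':D^{n-1}(C)\to H^0(X_n,\omega_X(n-1)).
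\]
Since $C\otimes\OO\to\MM(1)$ is an isomorphism on a dense open set, it suffices to show that $\psi'=0$.

The morphism in (M3) is an isomorphism over the complement of a closed subset of $\PP^{n-2}$ of codimension at least two, and $\omega_{\PP^{n-2}}(n-1)$ is trivial. So every section of $\omega_X(n-1)$ is a constant multiple of the pullback $\sigma$ of a trivializing section.

Since $n\ge4$, each triple $\{i,j,l\}\subset[n]$ determines a boundary divisor $\Delta_{ijl}$, along which these three points collide. Choose $m\in[n]$ outside the triple and normalize $z_i=0$, $z_m=1$. Write $z_j=\varepsilon$ and $z_l=\varepsilon w$. Near a general point of $\Delta_{ijl}$, the functions $\varepsilon$, $w$ and the remaining $z$'s are local coordinates, and the divisor is given by $\varepsilon=0$. As $dz_j\wedge dz_l=\varepsilon\,d\varepsilon\wedge dw$, the section $\sigma$ vanishes to order exactly one along $\Delta_{ijl}$.

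On the other hand, $u_{ijl}$ and $v_{ijl}$ are divisible by $\varepsilon$ as sections of $V\otimes\OO(1)$, and hence as sections of the subbundle $\MM(1)$. If $f\in D^e(C_{ijl})\cdot D^{n-1-e}(C)$ with $e\ge2$, then $\psi'(f)$ vanishes to order at least two along $\Delta_{ijl}$. Being a constant multiple of $\sigma$, it is zero. By Lemma~\ref{lem:cycle}, such elements $f$ span $D^{n-1}(C)$.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:iso}
Over every field and for every $n\ge2$, the map \eqref{eq:rho} induces an isomorphism of bigraded algebras $K(n)\to A(n)$.
\end{theorem}

\begin{proof}
By \eqref{eq:JI} and Theorem~\ref{thm:basis}, it remains to show that $I(n)\subseteq J(n)$. We use induction on $n$. Clearly $I(1)=I(2)=0$.

For $n=3$ we have $X_3\cong\PP^1$. The bundle $E_3$ has rank two and degree one, and it is generated by three sections, so $\MM\cong\OO(-1)^2$. By Proposition~\ref{prop:tor}, $I(3)$ has no linear elements and is generated by a space of quadrics of dimension $h^1(\OO(-2)^3)=3$. The three defining relations of $K(3)$ have different bidegrees, so they span this space.

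For $n\ge4$, Proposition~\ref{prop:tor} and Theorem~\ref{thm:vanish} show that $I(n)$ is generated in degrees at most $n-2$. By Lemma~\ref{lem:low} and the induction hypothesis, these generators lie in $J(n)$.
\end{proof}

We can now prove Kirillov's conjecture in a refined, integral form.

\begin{theorem}\label{thm:main}
For $n\ge2$, the ring $K_\ZZ(n)$ is a free abelian group with the standard monomials as a basis. Its bigraded Hilbert series is
\[
(1+q)(1+t)\prod_{j=2}^{n-1}\bigl(1+jq+(n+1-j)t+nqt\bigr).
\]
In particular, $\dim K(n)=2^n(n+1)^{n-2}$ over every field.
\end{theorem}

\begin{proof}
Let $F$ be the free abelian group on the standard monomials. By Theorems~\ref{thm:basis} and~\ref{thm:iso}, the natural map $F\to K_\ZZ(n)$ becomes an isomorphism after tensoring with any field. Its cokernel is finitely generated and vanishes modulo every prime, so the map is onto. It is injective because it is injective over $\QQ$. The Hilbert series is given by Proposition~\ref{prop:hilb}, and its value at $q=t=1$ is $4(2n+2)^{n-2}$.
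\end{proof}

The proof of Proposition~\ref{prop:hilb} now also gives \eqref{eq:transform}. We record two further consequences of Theorem~\ref{thm:iso}.

\begin{corollary}
Let $n\ge2$.
\begin{enumerate}
\item Feigin's algebra $OS_2(n)$ is the quotient of $A(n)$ by the ideal generated by the squares $\omega_{ij}\otimes\omega_{ij}$.
\item The subalgebra of $K(n)$ generated by the differences $x_{ij}-x_{lm}$ and $y_{ij}-y_{lm}$ is isomorphic to $H^0(\Mbar_{0,n+1},\bigwedge(\Omega_n\oplus\Omega_n))$. The action of $\sym_n$ on it therefore extends to an action of $\sym_{n+1}$ by algebra automorphisms.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. For (2), the splitting $E_n=\OO\,\omega_{12}\oplus\Omega_n$ makes $A(n)$ the tensor product of $\bigwedge(x_{12},y_{12})$ with the stated algebra. The differences lie in the second factor. Together with $x_{12}$ and $y_{12}$ they generate $A(n)$, so they generate that factor. The group $\sym_{n+1}$ acts by permuting the marked points.
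\end{proof}

\begin{remark}
The restriction to two colors, which was used in Lemma~\ref{lem:cycle}, is necessary. The six slopes determined by four points in the plane satisfy a cubic equation \cite{Martin}, that is, the $\omega_{ij}$ satisfy a relation in $\mathrm{Sym}^3E_4$. With three colors, in characteristic zero, this gives a relation on which $GL_3$ acts by the determinant. The cubic consequences of the polarized Arnold relations form a quotient of a sum of copies of $\mathrm{Sym}^2\kk^3\otimes\kk^3$, in which the determinant does not occur.
\end{remark}

\section{Related work}\label{sec:related}

The filtration of $\Omega_n$ by the bundles $L_j$, and the study of their cohomology by forgetting points, go back to Keel and Tevelev \cite{KT}. What we need from Proposition~\ref{prop:line} beyond such vanishing statements is its explicit form. The top intersection numbers of the $L_j$ were computed by Cavalieri, Gillespie and Monin \cite{CGM}. Compositional inversion also governs the genus zero Weil--Petersson volumes of Kaufmann, Manin and Zagier \cite{KMZ}, and Gonz\'alez D'Le\'on \cite{GDStirling} related these volumes to the symmetric functions attached to $\Pi_n^r$. Corollary~\ref{cor:chern} is closely related to that observation.

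For general arrangements, vanishing theorems for bundles of logarithmic forms have been proved by Eur \cite{Eur} and R.~Liu \cite{RLiu}. Martin's slope variety \cite{Martin} and the matrix orbit closures of Berget and Fink \cite{BF} are commutative relatives of $A(n)$. The sections $u_{ijl}$ are an instance of the linear conditions on cycles from which their determinantal equations arise. Proposition~\ref{prop:tor} adapts the kernel bundle method for syzygies \cite{Laz} to exterior algebras.

Part of the interest of \eqref{eq:kirillov}, as pointed out in \cite{BDK}, is that the same number occurs in Haiman's conjecture \cite{Haiman} on diagonal harmonics in three sets of variables. Our results do not explain this coincidence and have no bearing on that conjecture. The two spaces are not isomorphic as $\sym_n$-modules, even after a sign twist: $\sym_2$ acts trivially on $K(2)$, while the harmonics contain both of its irreducible representations. We also leave open whether $K(n)$ is Koszul. Its quotient $OS_2(n)$ fails to be Koszul already for $n=3$ \cite{BDK}.

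\appendix
\section{Divided powers and the Cartan resolution}\label{app}

Let $V$ be a vector space with basis $v_1,\dots,v_N$. The divided power algebra $D(V)=\bigoplus_dD^dV$ is the commutative graded algebra with basis $v_1^{(d_1)}\cdots v_N^{(d_N)}$. It has elements $v^{(d)}$ for all $v\in V$, satisfying $v^{(1)}=v$, $(cv)^{(d)}=c^dv^{(d)}$ and
\[
v^{(d)}v^{(e)}=\binom{d+e}dv^{(d+e)},\qquad (v+w)^{(d)}=\sum_{e=0}^dv^{(e)}w^{(d-e)} .
\]
The construction is functorial and applies to vector bundles. We have $D(V\oplus V')=D(V)\otimes D(V')$, and $D^d(V\otimes L)=D^dV\otimes L^d$ for a line bundle $L$. In characteristic zero, $D(V)$ is the symmetric algebra and $v^{(d)}=v^d/d!$.

Let $\partial_i$ be the operator that lowers the exponent $d_i$ by one, and is zero if $d_i=0$. The \emph{Cartan resolution} is the complex $\bigwedge V\otimes D(V)$ with differential $\sum_iv_i\otimes\partial_i$, in which $\bigwedge V\otimes D^jV$ has homological degree $j$. It does not depend on the basis, and it is a free resolution of $\kk$ over $\bigwedge V$. This is clear when $\dim V=1$ and follows in general by taking tensor products. The same holds for free modules over any commutative ring.

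Now let $0\to\MM\to V\otimes\OO\to\EE\to0$ be an exact sequence of vector bundles, and give $\bigwedge\EE\otimes D(V)$ the induced differential. Locally the sequence splits, and the complex is the tensor product of the Cartan resolution for $\EE$ with $D(\MM)$, on which the differential is zero. Its homology is therefore $D(\MM)$. Taking the part of total degree $d$ gives the exact sequence
\begin{equation}\label{eq:resolution}
0\to D^d\MM\to\OO\otimes D^dV\to\EE\otimes D^{d-1}V\to\cdots\to\textstyle\bigwedge^d\EE\to0 .
\end{equation}

\end{document}
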